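\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of the decay bounds for resolvents of unbounded Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Janas, Naboko and Stolz on the exponential decay of the resolvent of a self-adjoint Jacobi matrix. It consists of the triangle inequality at the midpoint of a spectral gap and the expansion of one square. The resulting inequality is explicit and needs no assumption on the entries. It covers finite gaps and energies below the spectrum, in both cases with the sharp constants. We also correct a uniformity claim in the semibounded case and shorten the proof of the associated criterion for square-summable solutions.
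\end{abstract}

\section{Introduction} \label{sec1}

Decay of the resolvent at energies outside the spectrum controls the square-summable solutions of a difference equation, and many proofs of localization begin with it. For a Jacobi matrix $J$ with possibly unbounded weights $\lambda_k$ and a spectral gap $(r,s)$, Janas, Naboko and Stolz \cite{JNS} proved that the entry $(1,n)$ of $(J-\lambda)^{-1}$ decays at least like
\[
\exp\Big(-\eta\sqrt{(\lambda-r)(s-\lambda)}\,\sum_{k<n}\frac1{\lambda_k}\Big),\qquad \lambda\in(r,s).
\]
They also found the best constants when $\lambda_k\to\infty$, both in a finite gap and below the spectrum. The purpose of this note is to obtain all of these bounds from one elementary calculation.

The original method of Combes and Thomas \cite{CT} gives a rate which is linear in the distance to the spectrum; see \cite{Breuer} for unbounded Jacobi matrices. The square root is due to Barbaroux, Combes and Hislop \cite{BCH}, whose scheme is followed in \cite{JNS}. One conjugates $J$ by a weight to get $J+A$, expands $\re A$ and $\im A$ in power series, and locates the gap of $J+\re A$. One then applies a lemma on the invertibility of $T+i\beta S$ for self-adjoint $T$ and $S$. The main theorem of \cite{JNS} takes this lemma from \cite{BCH,Stoll}. The sharp constant requires a stronger lemma, proved with spectral projections, and the semibounded case has a separate proof. The extensions to gaps in the essential spectrum and to block matrices \cite{JN,JNSi1,JNSi2} build on these arguments, and those for finite gaps still rest on the lemma.

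We keep only the weight. No invertibility lemma, perturbed gap or power series is needed, and the only fact about $J$ that enters the estimate is $\|(J-\zeta)f\|\ge\dist(\zeta,\sigma(J))\|f\|$. We use it with $\re\zeta$ at the \emph{midpoint} of the gap, wherever $\lambda$ may be. The distance from $\lambda$ to the midpoint and the error caused by the weight then add almost orthogonally, and this produces the square root.

The ingredients have precedents. Weights which are eventually constant are standard and are used in \cite[Section 3.3]{JNS}. Identity (\ref{eq:cross}) below is the discrete form of the one behind Agmon's estimates \cite{Agmon}. The closest antecedent of our argument is the last step in the proof of \cite[Lemma 3.3]{JNS}, where an auxiliary operator with two-point spectrum is centered in its gap. The same orthogonality is familiar from the decay rate $\sqrt{m^2-\lambda^2}$ for Dirac operators. Our contribution is to apply it directly to the weighted solution, which makes the intermediate steps unnecessary.

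The bounds are stated in Section~\ref{sec2} and proved in Section~\ref{sec3}. One claim of \cite{JNS}, that a single $\eta$ serves for all $\lambda$ below the spectrum, is false. Section~\ref{sec4} shows this, and shows that our version has the largest possible range of uniformity. Section~\ref{sec5} treats the barrier criterion which is the main application in \cite{JNS}. Statement numbers from \cite{JNS} refer to the arXiv version.

\section{Decay bounds for the resolvent} \label{sec2}

Let $\lambda_n>0$ and $q_n\in\RR$. Throughout, $J$ is a self-adjoint operator in $\ell^2(\NN)$ whose domain contains the finitely supported sequences and which acts by
\begin{equation} \label{eq:J}
(Ju)_n=\lambda_{n-1}u_{n-1}+q_nu_n+\lambda_nu_{n+1},\qquad n\in\NN,
\end{equation}
where terms with index $0$ are omitted. By a \emph{gap} we mean any open interval disjoint from $\sigma(J)$. We write $e_n$ for the canonical basis and $\chi_A$ for multiplication by the indicator function of $A$. For $m\le n$ and $z\notin\sigma(J)$ put
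\[
G(m,n;z):=\|\chi_{[n,\infty)}(J-z)^{-1}\chi_{[1,m]}\|.
\]
Thus $|\langle (J-z)^{-1}e_1,e_n\rangle|\le G(1,n;z)$. More generally, $\|\chi_A(J-z)^{-1}\chi_B\|\le G(\max B,\min A;z)$ whenever $\max B\le\min A$.

In all statements $z$ is complex and $\lambda:=\re z$. Since the weights are positive, $\liminf\lambda_n>0$ is equivalent to $\inf\lambda_n>0$. The main theorem reads as follows.

\begin{theo} \label{thm1}
Assume that $a:=\inf_n\lambda_n>0$.

(a) Let $(r,s)$ be a finite gap and $\eta:=a/\big(\sqrt2\,(2a+s-r)\big)$. For all $\lambda\in(r,s)$ and $m\le n$,
\[
G(m,n;z)\le 4\max\Big\{\frac1{\lambda-r},\frac1{s-\lambda}\Big\}
\exp\Big(-\eta\sqrt{(\lambda-r)(s-\lambda)}\sum_{k=m}^{n-1}\frac1{\lambda_k}\Big).
\]

(b) Let $J\ge d$, let $L>0$ be arbitrary, and put $\eta:=a/\big(\sqrt2\,(\sqrt a+\sqrt L)\big)$. For all $\lambda\in[d-L,d)$ and $m\le n$,
\[
G(m,n;z)\le \frac{2}{d-\lambda}\exp\Big(-\eta\sqrt{d-\lambda}\sum_{k=m}^{n-1}\frac1{\lambda_k}\Big).
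\]
If $J\le d$, the same holds for $\lambda\in(d,d+L]$ with $\lambda-d$ in place of $d-\lambda$.
\end{theo}

Part (a) contains Theorems 2.1(a) and 2.4 of \cite{JNS}, and removes the restriction on $\im z$ in the latter. Part (b) is Theorem 2.1(b) of \cite{JNS}, except that $\eta$ depends on $L$. By Proposition~\ref{prop} this dependence cannot be avoided.

The next two results are Theorems 2.2 and 2.3 of \cite{JNS}, with an explicit choice of $N$. Such an $N$ exists whenever $\lambda_k\to\infty$.

\begin{theo} \label{thm2}
Let $(r,s)$ be a finite gap and $\epsilon\in(0,1/2)$. Suppose that $\lambda_k\ge(s-r)/(2\epsilon)$ for $k\ge N$. Then for all $\lambda\in(r,s)$ and $n>N$,
\[
G(1,n;z)\le\frac{s-r}{\epsilon(\lambda-r)(s-\lambda)}
\exp\Big(-\big(\tfrac12-\epsilon\big)\sqrt{(\lambda-r)(s-\lambda)}\sum_{k=N}^{n-1}\frac1{\lambda_k}\Big).
\]
\end{theo}

\begin{theo} \label{thm3}
Let $J\ge d$, $\lambda<d$ and $\epsilon\in(0,1)$. Suppose that $\lambda_k\ge4(d-\lambda)/\epsilon^2$ for $k\ge N$. Then for all $n>N$,
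\[
G(1,n;z)\le\frac1{\epsilon(d-\lambda)}
\exp\Big(-(1-\epsilon)\sqrt{d-\lambda}\sum_{k=N}^{n-1}\frac1{\sqrt{\lambda_k}}\Big).
\]
\end{theo}

All three theorems are consequences of one inequality, which makes no assumption on the size of the weights.

\begin{theo} \label{thm4}
Let $(r,s)$ be a finite gap, $\lambda\in(r,s)$, $w:=(\lambda-r)(s-\lambda)$ and $\epsilon\in(0,1)$. For all $m\le n$,
\begin{equation} \label{eq:main}
G(m,n;z)\le\frac{s-r}{\epsilon w}\prod_{k=m}^{n-1}\frac1{1+t_k},
\qquad t_k:=\sqrt{\frac{(1-\epsilon)\,w}{\lambda_k(4\lambda_k+s-r)}}\,.
\end{equation}
\end{theo}

\section{Proofs of Theorems~\ref{thm1} to \ref{thm4}} \label{sec3}

\subsection{Proof of Theorem~\ref{thm4}}

Write the gap as $(c-h,c+h)$ and put $\mu:=\lambda-c$, so that $|\mu|<h$ and $w=h^2-\mu^2$. Let $g$ be supported in $[1,m]$ and let $u:=(J-z)^{-1}g$. Define $\phi_1:=1$ and $\phi_{k+1}:=\phi_k+D_k$, where $D_k:=t_k\phi_k$ for $m\le k<n$ and $D_k:=0$ otherwise.

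Put $f:=\phi u$. Since $\phi$ is eventually constant, $f\in\dom J$. Since $\phi g=g$, formula (\ref{eq:J}) gives
\[
(J-z)f=g+v,\qquad v_k:=\lambda_kD_ku_{k+1}-\lambda_{k-1}D_{k-1}u_{k-1}.
\]
The point $z-\mu$ has real part $c$, so its distance to $\sigma(J)$ is at least $h$. Hence
\begin{equation} \label{eq:tri}
h\|f\|\le\|(J-z+\mu)f\|\le\|g\|+\|\mu f+v\|.
\end{equation}
To expand the square of the last norm, collect the terms belonging to each bond $(k,k+1)$:
\begin{align}
\|v\|^2&\le2\sum_k\lambda_k^2D_k^2\big(|u_k|^2+|u_{k+1}|^2\big), \nonumber\\
\re\langle v,f\rangle&=\sum_k\lambda_kD_k(\phi_k-\phi_{k+1})\re(u_k\bar u_{k+1})
=-\sum_k\lambda_kD_k^2\re(u_k\bar u_{k+1}). \label{eq:cross}
\end{align}
Using $|\mu|<h$ and $0\le D_k\le t_k\phi_k\le t_k\phi_{k+1}$, we get
\[
\|v\|^2+2\mu\re\langle v,f\rangle
\le\sum_k\lambda_k(2\lambda_k+h)\,t_k^2\,\big(|f_k|^2+|f_{k+1}|^2\big)
\le(1-\epsilon)w\|f\|^2,
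\]
because $\lambda_k(2\lambda_k+h)t_k^2=(1-\epsilon)w/2$. Therefore
\[
\|\mu f+v\|\le\sqrt{h^2-\epsilon w}\,\|f\|\le\Big(h-\frac{\epsilon w}{2h}\Big)\|f\|,
\]
and (\ref{eq:tri}) yields $\|f\|\le 2h(\epsilon w)^{-1}\|g\|$. This is (\ref{eq:main}), since $\|f\|\ge\phi_n\|\chi_{[n,\infty)}u\|$ and $\phi_n=\prod_{k=m}^{n-1}(1+t_k)$. \qed

\begin{rem}
The estimate $\|\mu f+v\|\le|\mu|\|f\|+\|v\|$ would allow only $\|v\|<(h-|\mu|)\|f\|$, which gives the linear rate of \cite{CT}. By (\ref{eq:cross}) the cross term is of second order in $D_k$, so $\|v\|$ may be of the order $\sqrt{h^2-\mu^2}\,\|f\|$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm1}}

(a) We have $\log(1+t)\ge1/(1+t^{-1})$ for $t>0$. Also $\sqrt{\lambda_k(4\lambda_k+s-r)}\le2\lambda_k+\frac14(s-r)$ and $\sqrt w\le\frac12(s-r)$. Thus (\ref{eq:main}) implies
\begin{equation} \label{eq:gap}
G(m,n;z)\le\frac{s-r}{\epsilon w}\exp\Big(-\sum_{k=m}^{n-1}\frac{\sqrt{(1-\epsilon)w}}{2\lambda_k+s-r}\Big).
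\end{equation}
Take $\epsilon=1/2$, and use $(s-r)/w=(\lambda-r)^{-1}+(s-\lambda)^{-1}$ and $2\lambda_k+s-r\le\lambda_k(2a+s-r)/a$.

(b) If $J\ge d$, then $(r,d)$ is a gap for every $r<d$. Let $r\to-\infty$ in (\ref{eq:main}) with $s=d$. Then $w/(s-r)\to d-\lambda$ and $t_k^2\to(1-\epsilon)(d-\lambda)/\lambda_k$. The same bound on the logarithm gives, for every $\lambda<d$,
\begin{equation} \label{eq:below}
G(m,n;z)\le\frac1{\epsilon(d-\lambda)}\exp\Big(-\sum_{k=m}^{n-1}\frac{\sqrt{(1-\epsilon)(d-\lambda)}}{\sqrt{\lambda_k}+\sqrt{d-\lambda}}\Big).
\end{equation}
Take $\epsilon=1/2$, and use $\sqrt{\lambda_k}+\sqrt{d-\lambda}\le\lambda_k(\sqrt a+\sqrt L)/a$. If $J\le d$, put $r=d$ and let $s\to+\infty$ instead. \qed

\subsection{Proofs of Theorems~\ref{thm2} and \ref{thm3}}

Neither (\ref{eq:gap}) nor (\ref{eq:below}) used $a>0$. Take $m=1$ in them and drop the terms with $k<N$. For $k\ge N$, the hypotheses of Theorems~\ref{thm2} and \ref{thm3} give, respectively,
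\[
\frac{\sqrt{1-\epsilon}}{2\lambda_k+s-r}\ge\frac{1-\epsilon}{2(1+\epsilon)\lambda_k}\ge\frac{\frac12-\epsilon}{\lambda_k}
\]
and
\[
\frac{\sqrt{1-\epsilon}}{\sqrt{\lambda_k}+\sqrt{d-\lambda}}\ge\frac{\sqrt{1-\epsilon}}{(1+\epsilon/2)\sqrt{\lambda_k}}\ge\frac{1-\epsilon}{\sqrt{\lambda_k}}.
\]
This proves both theorems. \qed

\section{Sharpness of the bounds} \label{sec4}

The constants $1/2$ and $1$ in the exponents of Theorems~\ref{thm2} and \ref{thm3} cannot be increased, by the examples in \cite[Section 4]{JNS}. So nothing is lost in this respect by the shorter proof.

It remains to explain the parameter $L$ in Theorem~\ref{thm1}(b). Theorem 2.1(b) of \cite{JNS} asserts that one $\eta>0$ works for all $\lambda\in(-\infty,d)$. This fails for every semibounded $J$, already at $n=2$.

\begin{proposi} \label{prop}
Let $J\ge d$ and $C,\eta>0$. Then for all sufficiently negative real $\lambda$,
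\[
|\langle(J-\lambda)^{-1}e_1,e_2\rangle|>\frac{C}{d-\lambda}\exp\Big(-\frac{\eta\sqrt{d-\lambda}}{\lambda_1}\Big).
\]
\end{proposi}

\begin{proof}
We have $\lambda(J-\lambda)^{-1}e_1=-e_1+(J-\lambda)^{-1}Je_1$, and $\lambda(J-\lambda)^{-1}\to-I$ strongly as $\lambda\to-\infty$. Hence
\[
\lambda^2\langle(J-\lambda)^{-1}e_1,e_2\rangle=\langle\lambda(J-\lambda)^{-1}Je_1,e_2\rangle\longrightarrow-\lambda_1\ne0.
\]
The right hand side of the asserted inequality is $o(\lambda^{-2})$.
\end{proof}

Thus $\eta$ can be chosen uniformly on a subset of $(-\infty,d)$ if and only if that subset is bounded. A bound valid on the whole half-line is (\ref{eq:below}).

\section{Square-summable solutions in the presence of barriers} \label{sec5}

The bounds are applied in \cite[Theorem 5.1]{JNS} to obtain a criterion of the type introduced by Kirsch, Molchanov and Pastur \cite{KMP}. Its proof can be shortened as well. We follow the strategy of \cite{JNS}, which combines decay inside the barriers with the Borel--Cantelli lemma between them. A compactness argument replaces the boundary values of the Weyl function.

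Let $J_0$ be a second self-adjoint Jacobi matrix, whose weights are bounded away from zero. (This is also needed in \cite{JNS}, where Theorem 2.4 is applied to $J_0$.) Let $x_k,\ell_k\in\NN$ satisfy $\ell_k\to\infty$ and $x_k+\ell_k<x_{k+1}-\ell_{k+1}$. Assume that the entries $\lambda_n,q_n$ of $J$ agree with those of $J_0$ for $x_k-\ell_k-2\le n\le x_k+\ell_k+1$, and let $\Lambda_k$ be the largest $\lambda_n$ in this range. By a \emph{solution} at energy $E$ we mean a sequence $u$ for which the right hand side of (\ref{eq:J}) equals $Eu_n$ for all $n\ge2$.

\begin{theo} \label{thm5}
Put $\delta_k(\gamma):=\Lambda_k^2e^{-\gamma\ell_k/\Lambda_k}$, and suppose that
\begin{equation} \label{eq:sum}
\sum_{k\ge2}\delta_k(\gamma)\,(x_{k+1}-x_{k-1})<\infty\quad\text{for all }\gamma>0.
\end{equation}
Then for almost every $E\in\RR\setminus\sigma(J_0)$ there is a non-trivial square-summable solution.
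\end{theo}

In \cite{JNS} the diagonal is zero, and $\Lambda_k^2$ is replaced by the larger quantity $\Lambda_k(\Lambda_{k-1}+\Lambda_k+\Lambda_{k+1})$.

\begin{proof}
Let $J_k$ be the restriction of $J$ to $B_k:=\{x_k+1,\dots,x_{k+1}\}$, and let $\Delta_k(E):=\dist(E,\sigma(J_k))$. The matrix $J_k$ has $x_{k+1}-x_k$ eigenvalues, so the set where $\Delta_k(E)\le t$ has measure at most $2t(x_{k+1}-x_k)$. By (\ref{eq:sum}) and the Borel--Cantelli lemma, almost every $E$ has the following property: for each $j\in\NN$,
\begin{equation} \label{eq:BC}
\Delta_k(E)>j\big(\delta_k(1/j)+\delta_{k+1}(1/j)\big)\quad\text{for all large }k.
\end{equation}
Fix such an $E\notin\sigma(J_0)$. For a solution $u$ put $S_k:=\|\chi_{B_k}u\|$.

Let $k$ be large and $I_k:=[x_k-\ell_k,x_k+\ell_k]$. The vector $(J_0-E)\chi_{I_k}u$ is supported on the two endpoints of $I_k$ and their outer neighbors, and its norm is at most $\Lambda_k(S_{k-1}+S_k)$. At least $\ell_k/2$ bonds, each of weight at most $\Lambda_k$, separate these four points from $x_k$ and $x_k+1$. Apply Theorem~\ref{thm1}(a) to $J_0$ in a finite gap containing $E$, taking adjoints for the two points on the right. This gives $C,\gamma>0$, independent of $k$ and $u$, such that
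\[
\Lambda_k\big(|u_{x_k}|+|u_{x_k+1}|\big)\le C\delta_k(\gamma)\,(S_{k-1}+S_k).
\]
On the other hand, applying $J_k-E$ to $\chi_{B_k}u$ leaves two boundary terms, so that
\[
\Delta_k(E)\,S_k\le\Lambda_k|u_{x_k}|+\Lambda_{k+1}|u_{x_{k+1}+1}|.
\]
Use (\ref{eq:BC}) with $j\ge\max\{6C,1/\gamma\}$. We obtain $K$, independent of $u$, such that
\[
6S_k\le(S_{k-1}+S_k)+(S_k+S_{k+1})\quad\text{for }k\ge K,
\]
where the second bracket may be omitted if $u_{x_{k+1}+1}=0$.

The solutions form a two-dimensional space, parametrized by $(u_1,u_2)$. So for each $N\ge K$ there is one with $|u_1|^2+|u_2|^2=1$ and $u_{x_{N+1}+1}=0$. It satisfies $5S_N\le S_{N-1}$ and $4S_k\le S_{k-1}+S_{k+1}$ for $K\le k<N$. Downward induction gives $3S_k\le S_{k-1}$ for $K\le k\le N$. Along a subsequence $N\to\infty$, these solutions converge pointwise to a non-trivial solution with $3S_k\le S_{k-1}$ for all $k\ge K$. This solution is square-summable.
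\end{proof}

\end{document}
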